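# One-Counter Automata with Partial Counter Observability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universality and inclusion are undecidable for one-counter automata (OCAs). Bollig showed that they become PSPACE-complete when every letter is output together with the counter value, and he asked how far this requirement can be relaxed. We let only some letters reveal the counter, and we let a regular language, the *policy*, prescribe how these letters alternate with the others. If the policy allows free iteration of two non-commuting words, one of which reveals nothing, then both problems are undecidable. In every other case they are in PSPACE, even when the policy is part of the input and all counter updates and tests are written in binary. We also determine the exact complexity, under both encodings, for every fixed policy that admits infinitely many output words.

## 1 Introduction

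A one-counter automaton (OCA) is a finite automaton with one nonnegative counter. This modest extension already makes universality and inclusion undecidable [12]. Bollig [4] found a simple remedy: if each letter is output along with the current counter value, both problems are PSPACE-complete. His theorem assumes that the counter is observed at *every* letter and that it changes in *unit* steps. He left open how far the first assumption can be weakened, and suggested allowing a bounded number of letters between two observations.

In this paper, we answer that question for all regular patterns of observation, and we remove the second assumption as well. We divide the alphabet into *observed* letters, which reveal the counter, and *hidden* letters, which do not. A *policy* is a regular language $R$ of admissible letter sequences, and we study universality and inclusion relative to $R$. We call $R$ *wild* if it contains a set $s\{u,v\}^*t$, where $u$ consists of hidden letters and $uv\neq vu$. Otherwise, $R$ is *tame*.

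Our main result is a dichotomy. For every wild policy, both problems are undecidable. For tame policies, they are in PSPACE, even if the policy is part of the input and the automata are *succinct*, that is, their updates and tests are written in binary. Tame policies include those with bounded gaps between observations, but they may also have gaps of unbounded length. Even under full observability the bound is an improvement, as unfolding a succinct automaton and applying [4] gives only EXPSPACE.

For a fixed tame policy, the problems are PSPACE-complete if the number of observations is unbounded. Otherwise, unless there are only finitely many admissible output words, they are coNP-complete for OCAs and $\Pi_2^p$-complete for succinct OCAs.

The proof in [4] goes through determinization and boolean closure. This route is not available here: for the tame policy $a^*b^*c^*$ with all letters hidden, closure under intersection already fails. Instead, we show that if inclusion fails, then it fails on a word in which all counter values and gap lengths have polynomially many bits.

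**Related Work.** Under full observability, OCAs are expressively equivalent to the strong automata over $(\mathbb N,+1)$ of Czyba, Spinrath, and Thomas [4, 7]. If no letter is observed, the tame policies are the bounded regular languages. Hopcroft [11] showed that these are exactly the regular languages for which equality with a given context-free language is decidable. Our dichotomy thus connects his boundary with Bollig's theorem.

Reachability in succinct OCAs is NP-complete [10], and periodicity with a singly exponential period was used in [9] for EF model checking. We need a three-dimensional form of such periodicity. Its proof builds on pumping for OCAs [1, 15] and on the analysis of Parikh images by Kopczyński and To [13, 14].

**Outline.** Section 2 introduces the model. Section 3 shows that reachability with costs can be described using few periods. Section 4 proves the PSPACE bound. Section 5 proves undecidability and classifies the fixed policies. Section 6 lists open questions. Three proofs that follow known patterns are given in the appendix.

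## 2 One-Counter Automata with Partial Counter Observability

### 2.1 Automata and Their Semantics

Let $\Sigma=\Sigma_o\uplus\Sigma_h$ be a finite alphabet of *observed* and *hidden* letters. Words in $\Sigma_h^*$ are also called hidden. A *test* is an expression ${=}c$ or ${\ge}c$ with $c\in\mathbb N$.

**Definition 1 (sOCA, OCA).** A *succinct one-counter automaton* (sOCA) is a tuple $\mathcal A=(Q,\Sigma,\iota,F,\Delta)$ with a finite state set $Q$, an initial state $\iota$, final states $F\subseteq Q$, and a finite set $\Delta$ of transitions $(q,g,\sigma,q')$. Here, $g$ is a test and $\sigma\in\Sigma\cup\mathbb Z$ is a letter or an *update*. Numbers are written in binary. We speak of an *OCA* if all updates are $\pm1$ and tests are written in unary.

Up to polynomial translations, OCAs are the automata of [4].

A *configuration* is a pair $(q,x)\in Q\times\mathbb N$, and $x$ is its *value*. A transition $(q,g,\sigma,q')$ can be taken from $(q,x)$ if $x$ satisfies $g$.

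- If $\sigma\in\mathbb Z$, it leads to $(q',x+\sigma)$, provided $x+\sigma\ge0$, and outputs nothing.
- If $\sigma\in\Sigma_h$, it leads to $(q',x)$ and outputs $\sigma$.
- If $\sigma\in\Sigma_o$, it leads to $(q',x)$ and outputs $(\sigma,x)$.

The language $L(\mathcal A)\subseteq(\Sigma_h\cup(\Sigma_o\times\mathbb N))^*$ consists of the outputs of runs from $(\iota,0)$ to $F\times\mathbb N$. For $\Sigma_h=\emptyset$, this is the semantics of [4]. For $\Sigma_o=\emptyset$, it is the classical one.

### 2.2 Observation Policies

Erasing the values from an output word yields its *underlying word* in $\Sigma^*$. A *policy* is a regular language $R\subseteq\Sigma^*$, and $\widehat R$ is the set of output words whose underlying word is in $R$. We consider two problems:

- *$R$-universality*: given $\mathcal B$, do we have $\widehat R\subseteq L(\mathcal B)$?
- *$R$-inclusion*: given $\mathcal A$ and $\mathcal B$, do we have $L(\mathcal A)\cap\widehat R\subseteq L(\mathcal B)$?

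The first is a special case of the second, since a one-state OCA accepts all output words.

**Definition 2 (wild, tame).** A policy $R$ is *wild* if there are $s,v,t\in\Sigma^*$ and $u\in\Sigma_h^+$ such that $uv\ne vu$ and $s\{u,v\}^*t\subseteq R$. Otherwise, it is *tame*.

**Example 3.** Let $\mathsf{req}$ be observed and $\mathsf{prod}$ be hidden. The policy $G=(\mathsf{req}\;\mathsf{prod}^{\le k})^*$ is tame. So is $G\,\mathsf{prod}^*\,G$, where monitoring may be suspended once for arbitrarily long. The policy $(\mathsf{req}\;\mathsf{prod}^*)^*$ is wild.

Call a word *$k$-flat* if it has the form $w_0z_1^{n_1}w_1\cdots z_d^{n_d}w_d$, where $d\le k$, each $z_i\in\Sigma_h^+$ has length at most $k$, and no $w_i$ contains more than $k$ consecutive hidden letters.

**Lemma 4.** *If a tame policy is accepted by a nondeterministic finite automaton (NFA) with $\kappa$ states, then all its words are $\kappa^2$-flat.*

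*Proof.* We may assume that every state lies on an accepting path. Suppose a strongly connected component contains a nonempty cycle with a hidden label. Choose a simple one, say at state $r$ and with label $u$. By tameness, the label of every cycle at $r$ commutes with $u$. It is therefore a power of the primitive root $z$ of $u$. Every path in the component extends to a cycle at $r$. Its label thus has the form $(z')^nz''$, where $z'$ is a conjugate of $z$ and $|z''|<\kappa$.

A path in any other component has fewer than $\kappa$ consecutive hidden letters. An accepting path visits at most $\kappa$ components, joined by single transitions. The claim follows. ∎

### 2.3 Standard Tools

A *counter system* has finitely many states and transitions $(q,g,z,\ell,q')$, with a test $g$, an update $z\in\mathbb Z$, and a *cost* $\ell\in\{0,1\}$. For such a system, $N\ge2$ always bounds the total number of states and transitions, and $W\ge1$ bounds the absolute values of all constants.

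A *walk* is a sequence of consecutive transitions. Its *effect* and *cost* are the sums of its updates and costs. It is a *cycle* if it returns to its first state, and it is *free* if it contains no equality test. A *run* is a walk executed from some configuration, and a *loop* is a nonempty run that returns to its first configuration. A free run remains a run when all its values are raised by the same amount.

The first tool is the usual hill-cutting argument (cf. [15] and Appendix A).

**Lemma 5.** *Let $\rho$ be a run from value $y$ to value $y'$, and let $h>\max\{y,y',W\}$. If $\rho$ reaches a value of at least $h+(NW)^2$, then $\rho=\rho_0\beta\rho_1\beta'\rho_2$, where*

- *$\beta$ is a cycle of positive effect and $\beta'$ is a cycle of the opposite effect,*
- *all values on $\beta\rho_1\beta'$ are at least $h$, and*
- *$\rho_0\rho_1\rho_2$ is a run with the same endpoints as $\rho$.*

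*In particular, a shortest run between two configurations has values and length polynomial in $N,W,y,y'$.*

An *$(M,C)$-formula* is a boolean combination of congruences $\xi_i\equiv r\pmod M$ and inequalities $\sum_i a_i\xi_i\ge c$, where $a_i$ and $c$ are integers of absolute value at most $C$. Variables range over $\mathbb N$. We place no bound on the length of the formula. We may always replace $M$ by a multiple and $C$ by a larger number. In a *difference formula*, the left-hand side of every inequality is $\pm\xi_i$ or $\xi_i-\xi_j$.

**Lemma 6.** *A satisfiable $(M,C)$-formula with $D$ variables has a solution bounded by $(2DMC)^{O(D)}$.*

*Proof.* Take a solution, and fix its residues $r_i$ modulo $M$ and the truth values of all inequalities. Substituting $\xi_i=M\eta_i+r_i$ and adding $\eta_i\ge0$ gives a solvable integer system $A\eta\ge b$ with entries $O(DMC)$. Such a system has an integer solution bounded by $D+1$ times the largest absolute value of a subdeterminant of $(A\mid b)$ [16, Theorem 17.1]. These subdeterminants have order at most $D+1$. ∎

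## 3 Reachability with Few Periods

Fix a counter system $\mathcal S$ with state set $Q$. This section describes the relations
$$T_{p,q}=\{(x,n,x')\mid\text{there is a run of cost $n$ from $(p,x)$ to $(q,x')$}\}.$$
They are finite unions of *linear sets* $b+\mathbb N\Pi$, where $b$ is a *base* and $\mathbb N\Pi$ is the set of nonnegative integer combinations of the *periods* in $\Pi$.

Later, we will complement these relations, which requires a common modulus for all their linear sets. With binary updates, the simple cycles may have exponentially many effects, so the obvious common modulus is doubly exponential. We show that $O(N)$ periods suffice. We first treat runs between low configurations, and then reduce arbitrary runs to paths in graphs with two-dimensional weights.

### 3.1 Runs Between Low Configurations

Let $E(c,c')$ be the set of costs of runs from configuration $c$ to configuration $c'$.

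**Lemma 7.** *There is $\gamma$ with $1\le\gamma\le(NW)^{O(N^2)}$ such that, for all $c,c'$ with values at most $2W$, the set $E(c,c')$ is a union of sets $\{e\}$ and $e+\gamma\mathbb N$ with $e\le(NW\gamma)^{O(1)}$.*

*Proof.* Let $L=7N^2W$, $h=(L+2)W$, and $K=N(h+(NW)^2)$.

For each state $r$ that has a free cycle of positive effect, we fix one, $\mathrm{up}_r$, of length at most $L$. If some free cycle at $r$ has positive cost, we require that $\mathrm{up}_r$ has positive cost as well. This is possible. In the graph of free transitions, the strongly connected component of $r$ contains a simple cycle of positive effect. We go from $r$ to that cycle, repeat it $3NW+1$ times, and return to $r$, through a transition of cost $1$ if the component has one. The connecting paths have at most $3N$ transitions in total. We choose cycles $\mathrm{down}_r$ of negative effect in the same way.

We now select at most $N^2+N$ positive numbers.

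1. Suppose $\mathrm{up}_r$ and $\mathrm{down}_s$ exist, have effects $e$ and $-e'$, and do not both have cost zero. Let $\gamma_{r,s}=e'\,\mathrm{cost}(\mathrm{up}_r)+e\,\mathrm{cost}(\mathrm{down}_s)$.
2. Suppose some configuration $(r,y)$ has a free loop with cost in $[1,K]$. Take the *least* such $y$ for $r$, and let $\gamma_r$ be the cost of one such loop at $(r,y)$.
3. A transition $t$ with an equality test can be taken from at most one configuration $c_t$. If $c_t$ has a loop with cost in $[1,K]$, let $\gamma_t$ be the cost of one such loop.

Each of these numbers is $(NW)^{O(1)}$. Let $\gamma$ be their product. We claim that
$$n\in E(c,c')\text{ and }n>K\quad\text{imply}\quad n+\gamma\mathbb N\subseteq E(c,c').\tag{1}$$
Let $\rho$ be a shortest run of cost $n$ from $c$ to $c'$.

Suppose first that $\rho$ reaches a value of at least $h+(NW)^2$. Decompose it by Lemma 5, with $\beta$ a cycle at $r$ and $\beta'$ a cycle at $s$. The factor $\beta\rho_1\beta'$ is free, because its values exceed $W$. By minimality of $\rho$, one of $\beta,\beta'$ has positive cost. Hence $\gamma_{r,s}$ is defined. For $j\in\mathbb N$, insert $\mathrm{up}_r^{\,e'j}$ before $\beta$ and $\mathrm{down}_s^{\,ej}$ after $\beta'$. Their effects cancel. Each inserted cycle starts at a value of at least $h$, so it stays above $W$. We obtain a run of cost $n+j\gamma_{r,s}$.

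Otherwise, $\rho$ visits at most $K$ distinct configurations. As its length exceeds $K$, it contains a loop of length at most $K$. By minimality, this loop has positive cost. If the loop is free and starts in state $r$, then $\gamma_r$ is defined. By the choice of the least value, the loop selected in item 2 can be inserted here any number of times. If the loop contains an equality transition $t$, then $\gamma_t$ is defined, and the loop selected in item 3 can be inserted at $c_t$. This proves (1).

Finally, suppose a residue class modulo $\gamma$ contains an element of $E(c,c')$ greater than $K$. Extend the states so that they count the cost exactly up to $K$, and modulo $\gamma$ beyond $K$. By Lemma 5, the least such element is at most $(NW\gamma)^{O(1)}$. Together with (1), this proves the lemma. ∎

### 3.2 Arbitrary Runs

A cone in the plane is spanned by two extreme rays. This leads to the following variant of the two-letter normal form for Parikh images (cf. [14] and Appendix B).

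**Lemma 8.** *Consider a finite directed multigraph with $V$ vertices and edge weights in $\{0,\dots,B\}^2$, where $B\ge2$. There is a set $\mathcal P$ of at most $2V$ nonzero weights of cycles of length at most $V$ with the following property. For any two vertices, the weights of the paths between them form a finite union of linear sets with periods in $\mathcal P$ and bases bounded by $(VB)^{O(1)}$.*

**Proposition 9 (few periods).** *There is a set $\mathcal P\subseteq\mathbb N^3$ of $O(N)$ vectors such that every $T_{p,q}$ is a finite union of sets $b+\mathbb N\Pi$ with $\Pi\subseteq\mathcal P$ linearly independent. All bases and periods are bounded by $(NW)^{O(N^2)}$.*

*If all costs are zero, the bound is $(NW)^{O(1)}$, and each period is a multiple of $(1,0,0)$, $(0,0,1)$, or $(1,0,1)$.*

*Proof.* Obtain $\mathcal S^\circ$ from $\mathcal S$ by deleting the transitions with equality tests and replacing all other tests by ${\ge}0$. Let $\theta=W+1$. For $y\ge\theta$, the runs of $\mathcal S$ with all values at least $y$ are exactly the runs of $\mathcal S^\circ$ raised by $y$. Define
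$$D_{p,r}=\{(x,n,0)\mid\mathcal S^\circ\text{ has a run of cost $n$ from $(p,x)$ to $(r,0)$}\},$$
$$U_{s,q}=\{(0,n,x')\mid\mathcal S^\circ\text{ has a run of cost $n$ from $(s,0)$ to $(q,x')$}\}.$$
For $y\ge\theta$, let $D^y_{p,r}=D_{p,r}$. For $y<\theta$, let $D^y_{p,r}$ be $\{(0,0,0)\}$ if $p=r$, and empty otherwise. Define $U^y_{s,q}$ likewise.

*Decomposing runs.* We claim that $T_{p,q}$ is the union, over $r,s\in Q$ and $y,y'\le2W$, of the sets
$$D_{p,r}+(\theta,0,\theta)+\mathbb N(1,0,1)+U_{r,q},\tag{2}$$
$$D^y_{p,r}+\bigl(\{y\}\times E((r,y),(s,y'))\times\{y'\}\bigr)+U^{y'}_{s,q}.\tag{3}$$
Concatenating raised runs shows that these sets lie in $T_{p,q}$. Conversely, a run whose values are all at least $\theta$ falls under (2), by cutting it at a minimum.

Now consider a run with some value below $\theta$. If it starts below $\theta$, let $(r,y)$ be its first configuration. Otherwise, let $(r,y)$ be a configuration of least value on the longest prefix that stays at or above $\theta$. The last value of this prefix is at most $2W$, so $y\le2W$. Choose $(s,y')$ symmetrically from the end. The run then falls under (3).

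*Describing the summands.* Apply Lemma 7 to the disjoint union of $\mathcal S$ and $\mathcal S^\circ$, obtaining $\gamma$. If all costs are zero, take $\gamma=1$ and use singletons only. This describes the middle term of (3), with the single period $(0,\gamma,0)$.

To describe $D_{p,r}$, cut a run of $\mathcal S^\circ$ from $(p,x)$ to $(r,0)$ whenever it reaches a new strict minimum. Each piece is a raised copy of a run from some $(r_1,\delta)$ to some $(r_2,0)$, with $0\le\delta\le W$. Conversely, any sequence of such runs with matching states can be raised and concatenated.

Accordingly, we build a graph on $Q\times\{0,1\}$ from the cost sets $E((r_1,\delta),(r_2,0))$ of $\mathcal S^\circ$, where $i$ ranges over $\{0,1\}$:

- Each singleton $\{e\}$ gives edges $(r_1,i)\to(r_2,i)$ of weight $(\delta,e)$.
- Each progression $e+\gamma\mathbb N$ gives edges $(r_1,i)\to(r_2,1)$ of weight $(\delta,e)$, and a self-loop of weight $(0,\gamma)$ at $(r_2,1)$.

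The second component ensures that a self-loop of the latter kind is used only after some progression, to which its cost can be charged. So $(x,n,0)\in D_{p,r}$ iff $(x,n)$ is the weight of a path from $(p,0)$ to $(r,0)$ or $(r,1)$. Lemma 8 now describes all sets $D_{p,r}$ with $O(N)$ periods in total. The sets $U_{s,q}$ are handled by reading runs backwards.

By (2) and (3), each $T_{p,q}$ is a finite union of linear sets over a common set $\mathcal P$ of $O(N)$ nonzero periods. All entries are at most some $B=(NW\gamma)^{O(1)}$. If all costs are zero, the periods have the stated directions.

*Making periods independent* (cf. [13]). Let $v\in b+\mathbb N\Pi$, and choose the lexicographically least vector of coefficients representing $v$. Let $\Pi'$ consist of the periods whose coefficient is at least $6B^3$. If $\Pi'$ were dependent, Cramer's rule would give a nontrivial integer relation on $\Pi'$ with coefficients of absolute value at most $6B^3$. Adding or subtracting it would give a smaller representation. Hence $\Pi'$ is independent, and $v\in b'+\mathbb N\Pi'\subseteq b+\mathbb N\Pi$ for a base $b'$ bounded by $B+6|\mathcal P|B^4$. ∎

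**Corollary 10.** *There are numbers $M,C$ with $(N\log2W)^{O(1)}$ bits and a set $H\subseteq[-C,C]^3$ of $O(N^2)$ integer vectors such that every $T_{p,q}$ is defined by an $(M,C)$-formula whose inequalities have coefficient vectors in $H$. If all costs are zero, then $\{(x,x')\mid(x,0,x')\in T_{p,q}\}$ is defined by a difference $(M,C)$-formula.*

*Proof.* Let $\mathcal P^+$ be $\mathcal P$ together with the unit vectors. Let $H$ consist of the cross products of two vectors of $\mathcal P^+$. Let $M$ be the product of the absolute values of all nonzero determinants of three vectors of $\mathcal P^+$.

Given $b+\mathbb N\Pi$, complete $\Pi$ to a basis using unit vectors. By Cramer's rule, each coordinate of $v-b$ in this basis has the form $a\cdot(v-b)/\delta$, with $a\in H$ and $\delta$ a positive divisor of $M$. We have $v\in b+\mathbb N\Pi$ iff the coordinates belonging to $\Pi$ are nonnegative integers and the others are zero. Integrality depends only on $v$ modulo $M$, so this is a formula of the required form.

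If all costs are zero, deleting the middle entry of a vector of $H$ leaves a multiple of $(1,0)$, $(0,1)$, or $(1,-1)$. Dividing each nontrivial inequality and rounding its constant gives a difference formula. ∎

## 4 Universality and Inclusion for Tame Policies

We cut a word after each observed letter. At these points, all runs on the word agree on the counter value, so we can track the set of their states. By Lemma 4, only polynomially many of the resulting *blocks* are long. We describe each long block by a formula, and each sequence of short blocks by a run of an exponentially large counter system. Lemma 6 then shrinks all the numbers involved at once.

### 4.1 Composing Relations

A block may contain polynomially many powers, so we must compose polynomially many relations. In general, eliminating that many quantifiers makes the constants too large. Here, each quantified variable occurs in just two consecutive relations, and Cooper's method [6] can be kept under control.

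**Lemma 11.** *Let $\varphi_i(x_{i-1},n_i,x_i)$, for $1\le i\le d$, be $(M,C)$-formulas with coefficient vectors in $H\subseteq[-C,C]^3$. Let $\Lambda\ge1$ be a common multiple of all nonzero numbers $a$, $b$, and $ab'-a'b$, where $(a,\cdot,b),(a',\cdot,b')\in H$. Then*
$$\exists x_1\cdots\exists x_{d-1}\,(\varphi_1\wedge\dots\wedge\varphi_d)$$
*is equivalent to an $(M\Lambda^{d^2},(2MC\Lambda)^{O(d^2)})$-formula. If every $\varphi_i$ is a difference formula in $x_{i-1},x_i$ alone, the result can be chosen to be a difference formula.*

*Proof.* We construct $(M_i,C_i)$-formulas $\psi_i(x_0,n_1,\dots,n_i,x_i)$ for the composition of the first $i$ relations. In each inequality of $\psi_i$, the coefficient of $x_i$ will be $0$ or $\pm\Lambda^i$. We get $\psi_1$, with $M_1=M$, by scaling the inequalities of $\varphi_1$.

Consider $\psi_i\wedge\varphi_{i+1}\wedge x_i\ge0$. Scale its inequalities so that $x_i$ has coefficient $0$ or $\pm\Lambda^i$ throughout. Put $y=\Lambda^ix_i$ and $M_{i+1}=M_i\Lambda^i$. The congruences on $x_i$, and the requirement that $\Lambda^i$ divide $y$, become conditions on $y$ modulo $M_{i+1}$. Up to negation, every inequality containing $y$ has the form $y\ge t$, for an integer affine term $t$ in the other variables.

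Fix the other variables and suppose a solution $y$ exists. The least one equals $t+j$ for one of these terms $t$ and some $0\le j<M_{i+1}$. Otherwise, $y-M_{i+1}$ would satisfy the same atoms. We can therefore replace $\exists y$ by a disjunction over the substitutions $y:=t+j$. A congruence on $t+j$ is a boolean combination of congruences on single variables.

The new inequalities have the form $t+j\ge t'$. In each term, $x_{i+1}$ has coefficient $0$ or $-\Lambda^ib/a$, for some $(a,\cdot,b)\in H$. So a nonzero coefficient of $x_{i+1}$ in the resulting formula is, up to sign, one of
$$b,\qquad\frac{\Lambda^ib}{a},\qquad\frac{\Lambda^i(ab'-a'b)}{aa'}.$$
Each of these integers divides $\Lambda^{i+1}$. In the last two cases, the quotient has absolute value at most $\Lambda C^2$. Scaling gives $\psi_{i+1}$, with
$$C_{i+1}\le\Lambda C^2\,(2C_i+2C\Lambda^i+M_{i+1}+2).$$
The two recurrences yield the stated bounds.

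For difference formulas, run the construction with $\Lambda=1$. Every term is then a constant, or a variable plus a constant, so only difference inequalities arise. ∎

### 4.2 Small Counterexamples

Fix $k\ge1$ and sOCAs $\mathcal A,\mathcal B$ such that the underlying words of $L(\mathcal A)$ are all $k$-flat. We call a number *small* if its bit length is bounded by a fixed polynomial in $k$ and the sizes of $\mathcal A$ and $\mathcal B$. A *counterexample* is a word in $L(\mathcal A)\setminus L(\mathcal B)$.

We first append to both languages a fresh observed letter with an arbitrary value. This preserves inclusion, non-inclusion, and $k$-flatness. We may thus assume that $\mathcal A$ and $\mathcal B$ have unique final states $f_{\mathcal A}$ and $f_{\mathcal B}$, which are entered only by this letter and have no outgoing transitions. From now on, we work in the disjoint union of the two automata, with state set $Q$.

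A *template* is an expression
$$\tau=v_0z_1^*v_1\cdots z_d^*v_d\,a,$$
where $d\le k$, $a\in\Sigma_o$, and the $v_i$ and $z_i\ne\varepsilon$ are hidden words of length at most $k$. It is *short* if $d=0$, and *long* otherwise. For $\bar n\in\mathbb N^d$, the word $\tau(\bar n)$ is obtained by replacing the stars with these exponents. A *block* $(\tau,\bar n,x')$ denotes $\tau(\bar n)$ with the value $x'$ attached to its last letter. Every word of $L(\mathcal A)$ is a sequence of blocks with at most $k$ stars in total.

Write $(p,x)\xrightarrow{w}(q,x')$ if some run from $(p,x)$ to $(q,x')$ has underlying word $w$ and ends with a letter transition. For $P,P'\subseteq Q$, let $\mathrm{Step}_{P,\tau,P'}$ be the set of tuples $(x,\bar n,x')$ such that
$$P'=\{q\mid(p,x)\xrightarrow{\tau(\bar n)}(q,x')\text{ for some }p\in P\}.$$
In this case, we say that the block $(\tau,\bar n,x')$ *leads* from $(P,x)$ to $(P',x')$. A sequence of blocks is a counterexample iff it leads from $(\{\iota_{\mathcal A},\iota_{\mathcal B}\},0)$ to some $(P,x)$ with $f_{\mathcal A}\in P$ and $f_{\mathcal B}\notin P$.

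**Lemma 12.** *Let $Z$ be a set of at most $k$ nonempty hidden words of length at most $k$. There are small $M,C$ such that every $\mathrm{Step}_{P,\tau,P'}$ whose starred words lie in $Z$ is defined by an $(M,C)$-formula. For short $\tau$, it is defined by a difference $(M,C)$-formula.*

*Proof.* For each letter $a$, form a counter system on two copies of $Q$, with all costs zero. The first copy contains the update transitions, and the $a$-transitions lead into the second. Its relations $T$ describe $\xrightarrow{a}$.

For each $z\in Z$, take the product of the automaton with a cycle spelling $z$, and charge cost $1$ for completing the cycle. Its relations $T$ describe the triples $(x,n,x')$ for which a run between given states leads from $x$ to $x'$ with underlying word $z^n$.

Apply Corollary 10 to these polynomially many systems. Take the product of the moduli, the maximum of the bounds, and the union $H$ of the sets of coefficient vectors. As $H$ consists of polynomially many small vectors, the number $\Lambda$ of Lemma 11 can be chosen small.

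A template consists of at most $(k+1)^2$ letters and starred words. For each choice of intermediate states, Lemma 11 composes the corresponding relations, with common small parameters. Finally, $\mathrm{Step}_{P,\tau,P'}$ is a boolean combination of these compositions. ∎

Take $M$ and $C$ from Lemma 12.

**Lemma 13.** *There is a counter system $\mathcal D$, with all costs zero and with small parameters $N$ and $W$, whose states include $2^Q\times\mathbb Z_M$ and which has the following property. A sequence of short blocks leads from $(P,x)$ to $(P',x')$ iff $\mathcal D$ has a run from $((P,x\bmod M),x)$ to $((P',x'\bmod M),x')$. Given such a run, the blocks can be chosen so that all their values occur on it.*

*Proof.* A *cell* is a nonempty set of the form
$$\{(x,x')\mid x\in I,\ x'\in I',\ x'-x\in J,\ x\equiv r,\ x'\equiv r'\pmod M\}.$$
Here, $I$ and $I'$ are among $\{0\},\dots,\{C\},(C,\infty)$, and $J$ is among $(-\infty,-C),\{-C\},\dots,\{C\},(C,\infty)$. A difference $(M,C)$-formula has a constant truth value on each cell. So, for short $\tau$, the set $\mathrm{Step}_{P,\tau,P'}$ is a union of cells.

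For all $P,P'$, and each cell contained in $\mathrm{Step}_{P,\tau,P'}$ for some short $\tau$, connect $(P,r)$ to $(P',r')$ through a fresh state:

- The entering transition tests for $I$ and adds the element of $J\cap(r'-r+M\mathbb Z)$ closest to zero.
- If $J$ is unbounded, a self-loop adds $M$ or $-M$, according to the sign of $J$.
- The leaving transition tests for $I'$ and has update $0$.

The counter moves monotonically in this gadget. Started at a value congruent to $r$, the gadget therefore realizes exactly the cell. This gives the stated correspondence. The number of gadgets and all constants are small. ∎

**Proposition 14.** *If there is a counterexample, then there is one given by a sequence of blocks whose exponents and values are all small.*

*Proof.* Write a counterexample as $\sigma_0\lambda_1\sigma_1\cdots\lambda_m\sigma_m$, with at most $k$ stars in total. Here, the $\lambda_i$ are long blocks, so $m\le k$, and the $\sigma_i$ are possibly empty sequences of short blocks. Apply Lemmas 12 and 13 to the set $Z$ of starred words that occur.

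We keep the templates of the $\lambda_i$. At both ends of each $\sigma_i$, we also keep the set of states and the residue of the value modulo $M$. The values at these ends and the exponents in the $\lambda_i$ become variables, $O(k)$ in number. We impose the following constraints.

1. The first value is $0$, and all values have the chosen residues.
2. Each $\lambda_i$ satisfies its relation $\mathrm{Step}$.
3. The two values at the ends of $\sigma_i$ lie in a fixed linear subset of the corresponding reachability relation of $\mathcal D$. We take a linear set from Proposition 9 that contains the original pair.

All costs in $\mathcal D$ are zero, so the linear sets in item 3 have small bases and small independent periods. By Cramer's rule, as in Corollary 10, each is defined by a formula with small parameters. Its modulus is a single determinant. As only $m+1$ linear sets are used, the product of all moduli is still small.

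The original counterexample satisfies the constraints. By Lemma 6, they have a small solution. This solution specifies new long blocks. We join them by the sequences of short blocks that correspond to shortest runs of $\mathcal D$. By Lemmas 5 and 13, their values are small as well. The resulting word leads to the same final set of states, so it is a counterexample. ∎

### 4.3 The Decision Procedure

**Theorem 15.** *Given sOCAs $\mathcal A,\mathcal B$ and an NFA for a tame policy $R$, one can decide in polynomial space whether $L(\mathcal A)\cap\widehat R\subseteq L(\mathcal B)$. The same holds for $R$-universality.*

*Proof.* Replace $\mathcal A$ by its product with the NFA. By Lemma 4, Section 4.2 applies with a polynomial $k$. We search for a counterexample nondeterministically, storing only the current pair $(P,x)$. In each round, we guess a block with small exponents and a small value, and compute the pair to which it leads. We accept when $f_{\mathcal A}\in P$ and $f_{\mathcal B}\notin P$. By Proposition 14, this succeeds iff inclusion fails.

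To compute the next pair, we decide $(p,x)\xrightarrow{\tau(\bar n)}(q,x')$ for all $p,q$. This is reachability in the product of the automaton with the positions of $\tau(\bar n)$. The number of positions is small, and the letter at a given position is computable in polynomial time. By Lemma 5, small counter values suffice. Savitch's theorem makes first these tests, and then the whole search, deterministic in polynomial space. ∎

The policy that allows at most $k$ consecutive hidden letters is tame and has an NFA with $k+1$ states. With the lower bound from [4], we obtain the extension suggested there. The case $k=0$ is the main theorem of [4] for succinct automata.

**Corollary 16.** *Given $k$ in unary, universality and inclusion of sOCAs, restricted to words with at most $k$ consecutive hidden letters, are PSPACE-complete.*

## 5 Classification of Fixed Policies

All lower bounds below are for universality. We describe an automaton by the checks it performs. Outside these checks, it changes its counter freely and can therefore output arbitrary values.

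### 5.1 Wild Policies

We use a result of Conway [5]. Consider functions $f:\mathbb N\to\mathbb N$ given by a modulus $\mu$ and natural numbers $a_r,b_r$, through $f(\mu j+r)=a_rj+b_r$ for $0\le r<\mu$. Given $f$ and $n$, it is undecidable whether the sequence $n,f(n),f(f(n)),\dots$ contains $1$.

**Theorem 17.** *For every wild policy $R$, the $R$-universality problem is undecidable for OCAs.*

*Proof.* Take $s,u,v,t$ as in Definition 2. Since $u$ and $v$ do not commute, every word of $\{u,v\}^*$ has a unique factorization into them. Hence a word
$$s\,v\,u^{n_1}v\,u^{n_2}v\cdots u^{n_m}v\,t\qquad(m\ge1)\tag{4}$$
determines its exponents. Given $f$ and $n$, we define *correct* output words in $\widehat R$ so that one exists iff the iteration reaches $1$. We then build an OCA that accepts exactly the incorrect words.

A correct word must have an underlying word of the form (4) with $n_1=n$ and $n_m=1$. Violating this is a regular property. For the remaining conditions, the OCA uses three operations:

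- *Compute:* set the counter to $0$, read an entire factor $u^{n_j}$, add $a_r$ for every $\mu$ copies of $u$, and finally add $b_r$. The residue $r$ of $n_j$ is guessed and verified. The counter then holds $f(n_j)$.
- *Perturb:* change the counter by an arbitrary nonzero amount.
- *Compare:* read an entire factor $u^{n_j}$, decrement once per copy, and test for zero.

As $u$ is hidden, these operations output no values.

If $v$ is hidden, correctness additionally requires $n_{j+1}=f(n_j)$ for all $j<m$. To find a violation, the OCA computes on $u^{n_j}$, perturbs, reads $v$, and compares with $u^{n_{j+1}}$.

If $v$ contains an observed letter, the OCA cannot carry a private value across $v$. We therefore make the observation itself part of the computation. Correctness now additionally requires the following.

1. Within each copy of $v$, all values are equal. Let $x_j$ be the value in the copy that follows $u^{n_j}$.
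2. We have $x_j=f(n_j)$ for all $j<m$.
3. We have $n_{j+1}=x_j$ for all $j<m$.

For a violation of item 1, the OCA perturbs between two successive observed letters of a copy of $v$. For item 2, it computes on $u^{n_j}$, perturbs, and reads $v$ without changing the counter. For item 3, it reads $v$ without changing the counter, perturbs, and compares with $u^{n_{j+1}}$.

Each branch accepts only incorrect words. The last two branches find every violation of items 2 and 3 in a word that satisfies item 1. So, in both cases, the union of all branches accepts exactly the incorrect words. It is $R$-universal iff the iteration never reaches $1$. ∎

### 5.2 The Complete Picture

When there are few observations, a counterexample can be guessed as a whole. Its blocks are then checked by the following consequence of known results (Appendix C).

**Lemma 18.** *Fix a bound on the number of stars in $\tau$, and let $x,x',\bar n$ be given in binary. Deciding $(p,x)\xrightarrow{\tau(\bar n)}(q,x')$ is in P for OCAs and in NP for sOCAs.*

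**Theorem 19 (classification).** *Fix a policy $R$ with $\widehat R$ infinite. Let $\mathrm{obs}(R)\in\mathbb N\cup\{\infty\}$ be the supremum of the number of observed letters in a word of $R$. Then $R$-universality and $R$-inclusion both have the following complexity.*

| Policy $R$ | OCAs | sOCAs |
|---|---|---|
| wild | undecidable | undecidable |
| tame, $\mathrm{obs}(R)=\infty$ | PSPACE-complete | PSPACE-complete |
| tame, $\mathrm{obs}(R)<\infty$ | coNP-complete | $\Pi_2^p$-complete |

If $\widehat R$ is finite, both problems are just membership tests for finitely many fixed words.

*Proof.* The first row is Theorem 17.

In the second row, the upper bound is Theorem 15. For hardness, note that $R$ contains a set $sv^*t$ in which $v$ has an observed letter. An output word with underlying word $sv^mt$ encodes $m$ bits: the $j$-th bit says whether the first value in the $j$-th copy of $v$ is nonzero. Given an NFA over $\{0,1\}$, build an OCA that accepts such a word iff the NFA accepts its bits. The OCA also accepts all words whose underlying word is outside $sv^*t$. It is $R$-universal iff the NFA is universal, which is PSPACE-hard [17].

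In the third row, a counterexample from Proposition 14 has at most $\mathrm{obs}(R)+1$ blocks, and $k$ is constant. We guess it and compute the successive sets of states with polynomially many queries to the problem of Lemma 18. So non-inclusion is in NP for OCAs, and in $\mathrm{NP}^{\mathrm{NP}}$ for sOCAs.

For hardness, we define disjoint nonempty sets $Y_n\subseteq\widehat R$ for $n\in\mathbb N$. If some $w\in R$ has an observed letter, $Y_n$ consists of the output words with underlying word $w$ and first value $n$. Otherwise, $R$ is infinite and contains a set $su^*t$ with $u\ne\varepsilon$, and we let $Y_n=\{su^nt\}$.

Suppose a counter system *generates* $X\subseteq\mathbb N$, meaning that $X$ is the set of values with which it reaches a given state from a given configuration of value $0$. We build an automaton that runs the system and then reveals the generated value, or counts it down along $u^*$. It also accepts all words outside $\bigcup_nY_n$. This automaton is $R$-universal iff $X=\mathbb N$.

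With unit updates, we can generate the set of lengths accepted by a unary NFA. Its universality is coNP-hard [17].

For binary updates, we use the following $\Pi_2^p$-complete problem [2]. Given $\bar a\in\mathbb N^m$, $\bar b\in\mathbb N^\ell$, and $c\in\mathbb N$ in binary, does every $\bar y\in\{0,1\}^m$ have some $\bar z\in\{0,1\}^\ell$ with $\bar a\cdot\bar y+\bar b\cdot\bar z=c$? By optionally adding each $2^{i-1}+2^ma_i$ and each $2^mb_j$, a system generates the numbers
$$\sum_{i=1}^m2^{i-1}y_i+2^m(\bar a\cdot\bar y+\bar b\cdot\bar z).$$
Two further branches generate all numbers below $2^mc$ and all numbers from $2^m(c+1)$ on. The generated set is $\mathbb N$ iff the instance is positive. ∎

## 6 Conclusion

For regular policies, the PSPACE bound for counter observability extends exactly as far as decidability does, and it survives binary encoding.

Our proof uses that free runs can be raised. It therefore does not cover binary upper-bound tests ${\le}c$ or modulo tests without an exponential translation, and the exact complexity for those models remains to be determined. It would also be interesting to treat gap bounds written in binary, and to find the corresponding dichotomy for infinite words.

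## A Proof of Lemma 5

Fix a position of maximal value. For each level $j\in[h,h+(NW)^2]$, let $I_j$ be the maximal interval around this position on which all values are at least $j$. It contains neither end of $\rho$. Hence the values at both ends of $I_j$ lie in $[j,j+W-1]$.

Record the two states at the ends of $I_j$ and the two offsets of their values from $j$. There are at most $(NW)^2$ possible records, so two levels $j<j'$ have the same one. Let $\rho_1$ be the part of $\rho$ on $I_{j'}$, and let $\beta$ and $\beta'$ be the parts of $I_j$ before and after it. These are cycles of effects $j'-j$ and $j-j'$. Deleting them lowers $\rho_1$ by $j'-j$. Its values remain at least $j>W$, so its tests still succeed.

Consequently, a shortest run stays below $\max\{y,y',W\}+1+(NW)^2$. It repeats no configuration, which bounds its length. ∎

## B Proof of Lemma 8

For a vertex $r$, let $Z_r$ be the set of nonzero weights of cycles at $r$ of length at most $V$. If $Z_r\ne\emptyset$, choose $\pi_r,\pi_r'\in Z_r$ of least and greatest angle. Let $\mathcal P$ consist of all these vectors. We have $|Z_r|\le(VB+1)^2$. Moreover, every $z\in Z_r$ has a multiple $m_zz\in\mathbb N\pi_r+\mathbb N\pi_r'$ with $1\le m_z\le(VB)^2$. This follows from Cramer's rule if $\pi_r$ and $\pi_r'$ are independent, and from comparing one nonzero coordinate otherwise.

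Given a path, mark its last position and the first visit to each vertex. Between consecutive marks, delete cycles of length at most $V$ for as long as possible. The remaining *core* has length at most $V^2$ and visits the same vertices.

The weight of the path is the weight of the core plus a sum of elements of the sets $Z_r$, for $r$ on the core. For each such $r$ and $z\in Z_r$, replace groups of $m_z$ copies of $z$ by combinations of $\pi_r$ and $\pi_r'$. Let $b$ be the weight of the core plus the leftover copies. Then $b$ is bounded by $(VB)^{O(1)}$, and the weight of the path lies in
$$b+\mathbb N\{\pi_r,\pi_r'\mid r\text{ is on the core and }Z_r\ne\emptyset\}.$$
Conversely, every vector in this set is the weight of a path obtained by inserting cycles into the core. There are only finitely many such sets. ∎

## C Proof of Lemma 18

Take the product of the automaton with a finite automaton for $\tau$ that has a separate cycle for each starred word $z_i$. We allow no move after the last letter. We must decide whether some run between two given configurations of the product completes the $i$-th cycle exactly $n_i$ times, for every $i\le d$.

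*OCAs.* Let the product emit a letter $c_i$ on completing the $i$-th cycle, and nothing else. Precede it with a phase that emits $\alpha$ at each increment, starting from zero. Follow it with a phase that emits $\beta$ at each decrement, down to zero. The question is now whether $(x,\bar n,x')$ lies in the Parikh image of a one-counter language over $d+2$ letters.

Unary tests reduce to zero tests in polynomial time. For a fixed alphabet, an NFA with the same Parikh image as a given OCA is computable in polynomial time [1]. Again for a fixed alphabet, membership of a binary-encoded vector in the Parikh image of an NFA is in P [13, 14].

*sOCAs.* Reachability is in NP for systems without tests that have one nonnegative counter, additional integer counters, and binary updates [3, Corollary 6]. This handles free runs: the integer counters count completed cycles, and a test ${\ge}c$ is simulated by subtracting and then adding $c$.

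For the general case, take a shortest suitable run. By Lemma 5, applied as in Theorem 15, its length is at most exponential. If it is not free, cut it just before every equality transition. The first piece is free, and every other piece is one equality transition followed by a free run. Each inner piece leads from $c_t$ to $c_{t'}$, for equality transitions $t,t'$. Assign to it the vector $(1,m_1,\dots,m_d)$, where $m_i$ counts its completions of the $i$-th cycle.

By [8], a nonnegative integer combination of vectors in $\mathbb Z^D$ with entries bounded by $K$ is also such a combination of at most $2D\log_2(4DK)$ of them. Apply this for each pair $(t,t')$. The first coordinate preserves the number of pieces, and pieces for the same pair are interchangeable. We may thus assume that only polynomially many different vectors occur.

A certificate lists the endpoints and cycle counts of the first and last pieces. It also lists the endpoints, vectors, and binary multiplicities of the inner pieces. We verify each listed piece by the NP procedure for free runs, and check that the counts add up to $\bar n$. Finally, we check that the inner pieces can be arranged in an Euler trail from the end of the first piece to the start of the last. This is a degree and connectivity condition, which takes polynomial time. ∎
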